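\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\eps}{\varepsilon}
\newcommand{\nil}{\varnothing}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\begin{document}
\title{Dense Subsets of Random Sets of Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\begin{abstract}
Every Martin-L\"of random set of integers has a subset that omits only $o(\sqrt n)$ of its elements below $n$ and computes no Martin-L\"of random set. This is optimal: a computable bound $p$ on the number of omitted elements can be met if and only if $\liminf p(n)/\sqrt n>0$. The proof combines an isoperimetric inequality for stopping times with the Baire category theorem. We also show that for each computable $q(n)=o(n)$, every Martin-L\"of random set has a subset that eventually has at least $q(n)$ elements below $n$ and computes no real of positive effective Hausdorff dimension.
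\end{abstract}

\section{Introduction}

The principle WWKL of Reverse Mathematics \cite{Simpson} amounts to the existence of Martin-L\"of random sets. Its comparison with Ramsey's Theorem for Pairs led to the question whether a random set can be computed from any infinite subset of a random set. Kjos-Hanssen \cite{KH09}, using a theorem of Miller \cite{M}, showed that \emph{some} Martin-L\"of random set has an infinite subset that computes no Martin-L\"of random set. He later showed that almost every set has such a subset \cite{KH11}, and Liu \cite{Liu} found one inside any given set or its complement. Kjos-Hanssen and Liu \cite{KHL} then proved that \emph{every} Martin-L\"of random set has an infinite subset that computes no real of positive effective Hausdorff dimension. Monin and Patey \cite{MP} extended this to Kurtz random sets.

These results provide no subset of positive lower density. So for a given Martin-L\"of random set $A$ they leave open the possibility that
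\begin{quote}
$(*)$ each subset of $A$ of positive lower density computes a Martin-L\"of random set.
\end{quote}
A far more modest claim would be that
\begin{quote}
$(**)$ each subset of $A$ that omits only $o(\sqrt n)$ of the elements of $A$ below $n$ computes a Martin-L\"of random set.
\end{quote}

There is an evident strategy for proving $(**)$. As noted in \cite{KH11}, majority votes over long intervals recover random bits from a very dense subset. This works whenever the number of omissions is bounded by a computable function that is $o(\sqrt n)$. In the other direction, Freer and Kjos-Hanssen \cite{FKH} considered computable functions $p$ such that $p(n)/\sqrt n\to\infty$ effectively. They showed that any \emph{single} Turing functional can be kept from producing a random set by changing a weakly 3-random oracle in at most $p(n)$ places below $n$, for $n$ in an infinite computable set. Their changes include insertions as well as deletions, and depend on the functional.

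We show that $(**)$, and with it $(*)$, fails for every Martin-L\"of random set $A$. There is a set $D$ with $o(\sqrt n)$ elements below $n$ such that $A\setminus D$ computes no Martin-L\"of random set, even with the help of $D$ (Theorem \ref{Main}). From the proof we obtain two exact criteria (Theorem \ref{sharp}). A computable bound $p$ on the number of omissions can be met if and only if $\liminf p(n)/\sqrt n>0$. Given computable weights $w_i\ge0$, the omitted elements can have finite total weight if and only if $\sum w_i^2<\infty$.

Our subsets have effective Hausdorff dimension $1$, so we also get a new proof of the theorem of Greenberg and Miller \cite{GM} that a real of dimension $1$ need not compute a Martin-L\"of random set. If one asks, as in \cite{KHL}, for a subset that computes no real of positive dimension, then positive lower density is impossible. In Theorem \ref{dim} we show that every computable sublinear lower bound on its size can still be met.

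\begin{rem}
In \cite{KH09} the problem is illustrated by a random number generator whose photon detectors sometimes fail to fire. Theorem \ref{Main} applies to a much better device, one that reports exactly which trials were lost and loses only a fraction $o(1/\sqrt n)$ of the first $n$ trials. If the losses may depend on the outcomes, its record can still fail to compute a random sequence.
\end{rem}

\section{Some isoperimetry}

We identify subsets of $\omega$ with elements of $2^\omega$, and an integer $n$ with $\{0,\ldots,n-1\}$. The cardinality of a set $F$ is $\#F$, the length of a string $\sigma$ is $|\sigma|$, and $\sd$ is symmetric difference. The fair-coin measure is $\lambda$, and $\lambda_\rho$ is $\lambda$ conditioned on the cylinder $[\rho]$. If $S$ is a prefix-free set of strings then $[S]=\bigcup_{\sigma\in S}[\sigma]$, and for $x\in[S]$ we let $u_S(x)$ be the length of the initial segment of $x$ that lies in $S$. The letters $\eps,\delta,r$ denote positive rationals.

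\emph{Unless we say otherwise, $(w_i)$ is a fixed computable sequence of nonnegative rationals with $\sum w_i^2<\infty$.} The case $w_i=0$ suffices for everything except Theorem \ref{sharp}(2).

\begin{df}
Let $I_j=[2^j-1,2^{j+1}-1)$. The \emph{cost} of $D\subseteq\omega$ is
$$\|D\|=\Big(\sum_{j\ge0}2^{-j}\big(\#(D\cap I_j)\big)^2\Big)^{1/2}+\sum_{i\in D}w_i.$$
For $x\in2^\omega$, $u\in\omega$ and $a\ge 0$, let
$$\Ball_a(x,u)=\{x\sd F: F\subseteq u,\ \|F\|\le a\},\qquad \Ball_a(x)=\bigcup_{u\in\omega}\Ball_a(x,u).$$
\end{df}

Cost is monotone and subadditive, and for finite $F$ we can decide whether $\|F\|\le r$. Summing over the intervals $I_j$ that meet $n$, we see that
\begin{equation}\label{count}
\|D\|<\infty\quad\Longrightarrow\quad \#(D\cap n)\le4\|D\|\sqrt n\ \text{ and }\ \#(D\cap n)=o(\sqrt n).
\end{equation}

\begin{lem}\label{cost}
Let $M\in\omega$ and let $D$ be a random subset of $M$. Let $(\mc F_i)$ be a filtration such that the event $\{i\in D\}$ belongs to $\mc F_{i+1}$, and put $q_i=\PP\{i\in D\mid\mc F_i\}$. If $\EE\sum q_i^2\le\kappa\le1$, then
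$$\EE\|D\|\le\Big(3+\big(\textstyle\sum w_i^2\big)^{1/2}\Big)\kappa^{1/4}.$$
\end{lem}
\begin{proof}
The difference $\#(D\cap I_j)-\sum_{i\in I_j}q_i$ is a sum of martingale increments, so its second moment is at most $\EE\sum_{i\in I_j}q_i\le(2^j\kappa)^{1/2}$. By Cauchy-Schwarz,
$$2^{-j}\,\EE\big[(\#(D\cap I_j))^2\big]\le2\,\EE\sum_{i\in I_j}q_i^2+2\cdot2^{-j/2}\sqrt\kappa.$$
The sum over $j$ is at most $2\kappa+7\sqrt\kappa\le9\sqrt\kappa$. Also $\EE\sum_{i\in D}w_i=\EE\sum w_iq_i\le(\kappa\sum w_i^2)^{1/2}$.
\end{proof}

The next lemma says that small sets grow by a large factor under changes of small cost. It matters for us that a point of $[S]$ is changed only below $u_S(x)$.

\begin{lem}\label{expand}
From $r$ and $\delta$ we can compute a rational $\eta_1(r,\delta)>0$ with the following property. Let $S$ be a finite prefix-free set of extensions of a string $\rho$, with $\lambda_\rho[S]\le\eta_1(r,\delta)$. Let $B$ be clopen, and let
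$$Z=\{x\in[S]:\Ball_r(x,u_S(x))\cap[\rho]\subseteq B\}.$$
Then $\lambda_\rho(Z)\le\delta\,(\lambda_\rho[S]+\lambda_\rho(B))$.
\end{lem}
\begin{proof}
We may assume $S\ne\nil$. Write $\lambda_\rho[S]=e^{-H}$. Choose a rational $\kappa\in(0,1]$ for which the bound in Lemma \ref{cost} is at most $r\delta/2$, and let $\theta=\sqrt{\kappa/H}$. By taking $\eta_1$ small we ensure that
\begin{equation}\label{Hlarge}
0<\theta\le1/2\qquad\text{and}\qquad e^{-H/2}+\delta^{-1}e^{-\theta H/8}\le\delta/2.
\end{equation}
Let $M$ bound the lengths of the strings in $S$ and the number of bits on which $B$ depends. Sums and products below range over $|\rho|\le i<M$.

Let $X$ have the distribution $\lambda$ conditioned on $[S]$. Put $\xi_i=2X(i)-1$, $a_i=\EE[\xi_i\mid X\restrict i]$ and $V=\sum a_i^2$. Then $a_i=0$ for $i\ge u_S(X)$, and
$$\prod(1+a_i\xi_i)=e^H.$$
Given $X\restrict i$, the expected value of $\ln(1+a_i\xi_i)$ is at least $a_i^2/2$ by Pinsker's inequality, and that of $1+a_i\xi_i$ is $1+a_i^2\le e^{a_i^2}$. The first fact bounds $\EE V$, and the second gives $\EE e^{H-V}\le1$. Thus
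\begin{equation}\label{V}
\EE V\le2H\qquad\text{and}\qquad\PP\{V\le H/2\}\le e^{-H/2}.
\end{equation}

We obtain $Y$ from $X$ as follows. Whenever $|\rho|\le i<M$ and $a_i\xi_i>0$, we flip bit $i$ with probability $\theta|a_i|/(1+|a_i|)$, using a fresh coin. Let $\zeta_i=2Y(i)-1$, and let $\mc F_i$ be generated by $X\restrict i$ and $Y\restrict i$. Then
$$\PP\{i\in X\sd Y\mid\mc F_i\}=\theta|a_i|/2\qquad\text{and}\qquad\EE[\zeta_i\mid\mc F_i]=(1-\theta)a_i.$$
Since $\theta^2\EE V/4\le\kappa$, Lemma \ref{cost} gives $\PP\{\|X\sd Y\|>r\}\le\delta/2$. Moreover $Y\in[\rho]$ and $X\sd Y\subseteq u_S(X)$. Hence
\begin{equation}\label{XY}
\PP\{X\in Z\}\le\delta/2+\PP\{Y\in B\}.
\end{equation}

Let $\Lambda=\prod(1+(1-\theta)a_i\zeta_i)$. Under the probability measure $\Lambda^{-1}d\PP$ the $\zeta_i$ are independent fair signs, so
\begin{equation}\label{change}
\PP\{Y\in B\text{ and }\Lambda\le\delta e^H\}\le\delta e^H\lambda_\rho(B).
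\end{equation}
To estimate $\Lambda$, write $a=|a_i|$ and $a'=(1-\theta)a$. Considering the three possible values of $(\xi_i,\zeta_i)$, we get
\begin{align*}
\EE\left[\frac{1+(1-\theta)a_i\zeta_i}{1+a_i\xi_i}\,\Big|\,\mc F_i\right]
&\le\frac{1+a'}2\cdot\frac{1+a'}{1+a}+\frac{\theta a}2\cdot\frac{1-a'}{1+a}+\frac{1-a'}2\\
&=1-\frac{\theta(1-\theta)a^2}{1+a}\le e^{-\theta a^2/4}.
\end{align*}
Therefore $\EE[\Lambda e^{-H}e^{\theta V/4}]\le1$. By Markov's inequality, \eqref{V} and \eqref{Hlarge},
$$\PP\{\Lambda>\delta e^H\}\le e^{-H/2}+\delta^{-1}e^{-\theta H/8}\le\delta/2.$$
With \eqref{XY} and \eqref{change} this gives $\PP\{X\in Z\}\le\delta+\delta e^H\lambda_\rho(B)$. It remains to multiply by $e^{-H}$.
\end{proof}

In the application of the following lemma, $L(x)$ will be a list of outputs that a Turing functional can be made to give by erasing bits of $x$.

\begin{lem}\label{lists}
From $m\ge1$, $\eps$ and $\delta$ we can compute a rational $\eta_2(m,\eps,\delta)>0$ with the following property. Let $S$ be finite and prefix-free. Assign to each $\sigma\in S$ a set $L(\sigma)$ of size at most $m$, and write $L(x)=L(\sigma)$ for $x\in[\sigma]$. Let $Z\subseteq[S]$ be clopen, and suppose that for each $x\in Z$,
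\begin{enumerate}
\item[(i)] $\lambda\{y\in[S]:v\in L(y)\}\le\eta_2(m,\eps,\delta)$ for all $v\in L(x)$, and
\item[(ii)] there is a set of size at most $m$ that meets $L(x')$ for every $x'\in Z$ such that $x\in\Ball_\eps(x',u_S(x'))$.
\end{enumerate}
Then $\lambda(Z)\le\delta$.
\end{lem}
\begin{proof}
Put $u=u_S$, $r=\eps/(4m)$, $m'=(2m+1)m^{m+2}$ and $\eta_2=\eta_1(r,\delta/(m+m'))$. For $y\in2^\omega$, $0\le k\le2m$ and $\ell\in\omega$, let
$$\mc L(y,k,\ell)=\{L(x):x\in Z,\ u(x)\ge\ell,\ y\in\Ball_{kr}(x,u(x))\}.$$
A \emph{transversal} of a family is a set that meets all its members. Let $h(y,k,\ell)$ be the least size of a transversal of $\mc L(y,k,\ell)$.

We have $h(y,k,\ell)\le m$. Indeed, if the family is nonempty, take among the points in its definition an $x$ with $u(x)$ least. Any other such point $x'$ satisfies $x\sd x'\subseteq u(x')$ and $\|x\sd x'\|\le2kr\le\eps$, so (ii) applies.

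Let $T(y)$ be the union of all the smallest transversals of all the families $\mc L(y,k,\ell)$. We claim that $\#T(y)\le m'$. If the smallest transversals of one of these families have size $h$, then there are at most $m^h$ of them: each can be built in $h$ steps, by repeatedly picking an element of the first member not yet met. For fixed $y$ and $k$ the families are finite and nested. Among those with a given value of $h$ there is thus a least one, and the smallest transversals of the others are also smallest transversals of it. So $\#T(y)\le(2m+1)\sum_{h=1}^m hm^h\le m'$.

Now fix $x\in Z$ and let $\ell=u(x)$. Each family $\mc L(x,k,\ell)$ contains $L(x)$, so
$$1\le h(x,0,\ell)\le h(x,2,\ell)\le\cdots\le h(x,2m,\ell)\le m.$$
Hence $h(x,k,\ell)=h(x,k+2,\ell)$ for some $k\le2m-2$. Let $R$ be a smallest transversal of $\mc L(x,k+2,\ell)$, and pick $v\in R\cap L(x)$. For each $y\in\Ball_r(x,\ell)$ we have
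$$\mc L(x,k,\ell)\subseteq\mc L(y,k+1,\ell)\subseteq\mc L(x,k+2,\ell),$$
so $R$ is a smallest transversal of the middle family as well. Thus $\Ball_r(x,u(x))$ is contained in the clopen set $B_v=\{y:v\in T(y)\}$.

Let $S_v=\{\sigma\in S:v\in L(\sigma)\}$. By (i), Lemma \ref{expand} applies to $S_v$ and $B_v$, with $\rho$ empty, for each $v$ that arises in this way. We conclude that
$$\lambda(Z)\le\frac\delta{m+m'}\sum_v\big(\lambda[S_v]+\lambda(B_v)\big)\le\delta.\qedhere$$
\end{proof}

\begin{lem}\label{batches}
From $\eps$ and $\delta$ we can compute a rational $\eta_3(\eps,\delta)>0$ with the following property. Let a finite prefix-free set $S$ be listed in order of nondecreasing length and cut into consecutive nonempty batches. Suppose the clopen sets $C_1,C_2,\ldots$ generated by the batches each have measure at most $\eta_3(\eps,\delta)$. Let
$$Z_i=\{x\in C_i:\Ball_\eps(x,u_S(x))\subseteq C_1\cup\cdots\cup C_i\}.$$
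Then $\sum_i\lambda(Z_i)\le\delta$.
\end{lem}
\begin{proof}
Put $\delta_0=\delta/4$, $\gamma=\eta_1(\eps,\delta_0)$, $m=1+1/(\gamma\delta_0^2)$ and $\eta_3=\eta_1(\eps/2,\delta_0/(m+1))$. Let $M$ be the greatest length of a string in $S$. Let $M_i$ be the greatest length of a string in the batches before the $i$th, with $M_1=0$. Write
$$C_{<i}=\bigcup_{j<i}C_j\qquad\text{and}\qquad g_i(x)=\lambda_{x\restrict M_i}(C_i).$$
Call $x$ \emph{exposed at $i$} if there is an $F\subseteq M_i$ with $\|F\|\le\eps$ such that $x\sd F\notin C_{<i}$ and $g_i(x\sd F)\le\gamma\delta_0$. This depends only on $x\restrict M_i$.

Suppose $x\in C_i$ is exposed at $i$, with witness $F$, and let $\rho=x\restrict M_i$. Neither $[\rho]$ nor its translate by $F$ meets $C_{<i}$. If $\lambda_\rho(C_i)\le\gamma$, then Lemma \ref{expand}, applied to the strings of batch $i$ that extend $\rho$ and to $B=C_i$, gives $\lambda_\rho(Z_i)\le2\delta_0\lambda_\rho(C_i)$. If $\lambda_\rho(C_i)>\gamma$, we note that translation by $F$ carries $Z_i\cap[\rho]$ into $C_i$, so that $\lambda_\rho(Z_i)\le\gamma\delta_0\le\delta_0\lambda_\rho(C_i)$. Summing over $\rho$ and $i$, we find that the points which lie in some $Z_i$ and are exposed at that $i$ have measure at most $2\delta_0$.

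Since $\int\sum_jg_j\,d\lambda\le1$, the points with $\sum_jg_j(x)>1/\delta_0$ have measure at most $\delta_0$. It remains to show that $\sum_i\lambda(Y_i)\le\delta_0$, where
$$Y_i=\Big\{x\in C_i:x\text{ is not exposed at }i\text{ and }\sum_jg_j(x)\le1/\delta_0\Big\}.$$
Let $B_i=\bigcup_{x\in Y_i}\Ball_{\eps/2}(x,M)$. We claim that each point $y$ lies in at most $m$ of the sets $B_i$. Let $i'$ be greatest with $y\in B_{i'}$, as witnessed by $x'\in Y_{i'}$. Suppose also $y\in B_i$ with $i<i'$, as witnessed by $x\in Y_i$. The set $F=(x\sd x')\cap M_i$ has cost at most $\eps$, and $x\sd F$ agrees with $x'$ below $M_i$. As $x'\notin C_{<i}$ and $x$ is not exposed at $i$, we get $g_i(x')>\gamma\delta_0$. This can hold for at most $1/(\gamma\delta_0^2)$ values of $i$, which proves the claim.

Finally, represent $Y_i$ by strings of length $M$ and apply Lemma \ref{expand}:
$$\sum_i\lambda(Y_i)\le\frac{\delta_0}{m+1}\sum_i\big(\lambda(Y_i)+\lambda(B_i)\big)\le\delta_0.\qedhere$$
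\end{proof}

For Hamming distance in a cube of fixed dimension, the expansion of small sets follows from Harper's inequality \cite{Harper}, which is the tool used in \cite{FKH}. The bit-by-bit coupling controlled by entropy in Lemma \ref{expand} follows a method of Marton \cite{Marton}.

\section{Subsets of Martin-L\"of random sets}

Let $K$ be prefix-free Kolmogorov complexity. We use the following standard facts, for which see \cite{DH}. A set $X$ is Martin-L\"of random if and only if $K(X\restrict n)\ge n-c$ for some $c$ and all $n$. A Martin-L\"of random set lies in only finitely many components of any \emph{Solovay test}, that is, any uniformly $\Sigma^0_1$ sequence $(V_j)$ with $\sum_j\lambda(V_j)<\infty$. Total computable maps that preserve $\lambda$ preserve Martin-L\"of randomness. If $(Q_j)$ is a uniformly c.e.\ sequence of sets of strings and $\#Q_j\le2^{e_j}$, with $(e_j)$ computable, then $K(v)\le e_j+O(\log j)$ for $v\in Q_j$.

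A functional may converge near a given Martin-L\"of random set while diverging almost everywhere. The next lemma is what allows us to handle this. Its point is that the number $b$ does not depend on $W$.

\begin{lem}\label{round}
From $\eps$ and $\delta$ we can compute an integer $b=b(\eps,\delta)\ge1$ with the following property. Given an index of a $\Sigma^0_1$ class $W$, we can effectively enumerate at most $b$ clopen subsets of $W$, and a $\Sigma^0_1$ class $Z$ with $\lambda(Z)\le\delta$, so that each $x$ with $\Ball_\eps(x)\subseteq W$ lies in $Z$ or in one of the clopen sets.
\end{lem}
\begin{proof}
Take $b$ with $2/b\le\eta_3(\eps,\delta)$. Enumerate a prefix-free set $S$ with $W=[S]$, subdividing cylinders so that the lengths are nondecreasing and each cylinder has measure at most $1/b$. Group the strings into consecutive batches, closing a batch as soon as its measure is at least $1/b$. Let $C_i$ be the class generated by batch $i$. At most $b$ batches are closed, and we enumerate their classes $C_i$.

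Let $Z$ be the set of those $x$ such that, for some $i$, we have $x\in C_i$ and $\Ball_\eps(x,u_S(x))\subseteq C_1\cup\cdots\cup C_i$. As the ball is finite, $Z$ is $\Sigma^0_1$, and it is the increasing union of the corresponding sets for the finite initial parts of the enumeration. So $\lambda(Z)\le\delta$ by Lemma \ref{batches}. Suppose $\Ball_\eps(x)\subseteq W$ and $x\in C_i$, where batch $i$ is never closed. Then $W=C_1\cup\cdots\cup C_i$, so $x\in Z$.
\end{proof}

Let $\mc D=\{D\subseteq\omega:\|D\|<\infty\}$, with the metric $\|D\sd D'\|$. Each singleton has positive cost, so sets that are close enough agree on any prescribed initial segment. It follows from Fatou's lemma that $\mc D$ is complete. The finite sets are dense in $\mc D$.

\begin{thm}\label{generic}
Let $A$ be Martin-L\"of random. For all $D$ outside a meager subset of $\mc D$, the set $D\oplus(A\setminus D)$ computes no Martin-L\"of random set.
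\end{thm}
\begin{proof}
Fix a Turing functional $\Phi$ and $c\in\omega$. Let $\mc G$ be the set of $D\in\mc D$ such that $X=\Phi^{D\oplus(A\setminus D)}$ is total and $K(X\restrict n)\ge n-c$ for all $n$. It suffices to show that $\mc G$ is nowhere dense. Suppose instead that it is dense in the open ball of radius $4\eps$ around a finite set $F_0$.

Say that a set $F\subseteq s$ \emph{yields $v$ at $x$ by stage $s$} if $\Phi$, with oracle
$$(F\cup F_0)\oplus\big(x\setminus(F\cup F_0)\big),$$
outputs the initial segment $v$ within $s$ steps and with all queries below $s$. This depends only on the bits of $x$ in $s\setminus F$. The density of $\mc G$ has two consequences.
\begin{enumerate}
\item[(a)] If $\|F\|\le3\eps$ and $F$ yields $v$ at $A$, then $K(v)\ge|v|-c$.
\item[(b)] For each $n$, each finite $F$ with $\|F\|\le2\eps$ is contained in a finite $F'$ with $\|F'\|\le3\eps$ that yields a string of length $n$ at $A$.
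\end{enumerate}
For (a), take $D\in\mc G$ agreeing with $F\cup F_0$ below the relevant stage. For (b), take $D\in\mc G$ containing $F\cup F_0$ and within distance $\eps$ of it, and let $F'=F\cup((D\setminus F_0)\cap s)$ for a large $s$.

We build a Solovay test $(V_j)_{j\ge1}$ and small c.e.\ sets of strings $Q_j$. Given $j$, put
$$\delta=2^{-j},\quad b=b(\eps,\delta),\quad\beta=\delta/b,\quad m=\lceil\beta^{-2}\rceil,\quad\eta=\eta_2(m,\eps,\beta/m),$$
and compute $n\ge j$ with $m^2/\eta\le\beta2^n$. Note that $(1-\beta)^m\le\beta$.

Let $L_s(x)$ be the set of strings of length $n$ that are yielded at $x$ by stage $s$ by some set of cost at most $3\eps$. Let $u_0(x)=0$. Let $u_{t+1}(x)$ be the least $s>u_t(x)$, if there is one, such that
\begin{quote}
each $F\subseteq u_t(x)$ with $\|F\|\le\eps$ is contained in some $F'\subseteq s$ with $\|F'\|\le3\eps$ that yields a string of length $n$ at $x$ by stage $s$.
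\end{quote}
Both $L_s(x)$ and the truth value of $u_t(x)=s$ can be computed from $x\restrict s$. Let
$$W_s=\{x:u_{m+1}(x)\text{ is defined and at most }s\},\qquad W=\bigcup_sW_s.$$
Then $\Ball_\eps(A)\subseteq W$. Indeed, suppose $x=A\sd F_1$, where $F_1$ and $F$ are finite and of cost at most $\eps$. The set $F'$ that (b) provides for $F\cup F_1$ yields the same string at $x$ as at $A$. So every $u_t(x)$ is defined.

\medskip\noindent\emph{Claim. For each $s$ there is a set $U\subseteq\{0,1\}^n$ such that}
$$\#U\le3\beta2^n\qquad\text{and}\qquad\lambda\{x\in W_s:L_s(x)\cap U=\nil\}\le3\beta.$$

We first treat the long lists. Put each string of length $n$ into a set $R$ independently with probability $\beta$. The expected value of
$$2^{-n}\#R+\lambda\{x:\#L_s(x)>m\text{ and }L_s(x)\cap R=\nil\}$$
is at most $2\beta$. Fix an $R$ for which this sum is at most $2\beta$.

For the short lists, write $L^t(x)=L_{u_t(x)}(x)$. For $1\le t\le m$, consider the prefix-free set
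$$S_t=\{x\restrict u_t(x):u_t(x)\le s\text{ and }\#L^t(x)\le m\}.$$
Let $P$ be the set of $v$ such that $\lambda\{x\in[S_t]:v\in L^t(x)\}>\eta$ for some such $t$. Then $\#P\le m^2/\eta\le\beta2^n$. Let
$$Z_t=\{x\in W_s:\#L_s(x)\le m,\ L_s(x)\cap P=\nil,\ L^t(x)=L^{t+1}(x)\}.$$
We check the hypotheses of Lemma \ref{lists} for $S_t$, $L^t$ and $Z_t$. Hypothesis (i) holds by the choice of $P$. For (ii), suppose $x,x'\in Z_t$ and $x\in\Ball_\eps(x',u_t(x'))$. Some $F'\supseteq x\sd x'$ of cost at most $3\eps$ yields a string $v$ of length $n$ at $x'$ by stage $u_{t+1}(x')\le s$. Then $v\in L^{t+1}(x')=L^t(x')$. Since $x$ and $x'$ agree outside $F'$, also $v\in L_s(x)$. So $L_s(x)$ is a set as required in (ii), and we get $\lambda(Z_t)\le\beta/m$.

For $x\in W_s$ we have $\nil\ne L^1(x)\subseteq\cdots\subseteq L^{m+1}(x)\subseteq L_s(x)$. If $\#L_s(x)\le m$, then $L^t(x)=L^{t+1}(x)$ for some $1\le t\le m$. If moreover $L_s(x)\cap P=\nil$, then $x\in Z_t$. Thus $U=R\cup P$ satisfies the Claim.

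\medskip
Now apply Lemma \ref{round} to $W$, and put the class $Z$ that it provides into $V_j$. Whenever it enumerates a clopen set $C\subseteq W$, find $s$ with $C\subseteq W_s$, and find $U$ as in the Claim by exhaustive search. Put the strings of $U$ into $Q_j$, and put $\{x\in W_s:L_s(x)\cap U=\nil\}$ into $V_j$. This happens at most $b$ times, so
$$\lambda(V_j)\le4\cdot2^{-j}\qquad\text{and}\qquad\#Q_j\le3\cdot2^{n-j}.$$
For all large $j$ we have $A\notin V_j$. Then $A$ lies in one of the sets $C$, and so some $L_s(A)$ contains a string $v\in Q_j$. This string satisfies $K(v)\le n-j+O(\log j)$, which contradicts (a) when $j$ is large.
\end{proof}

Several ideas in this proof have precedents. Generic small perturbations of a random set were used by Hirschfeldt, Jockusch, Kuyper and Schupp \cite{HJKS} to avoid cones. Hitting sets for the outputs of a functional appear in work of Barmpalias and Wang \cite{BW} on trees of random paths. Acting whenever a fixed amount of measure has accumulated is familiar from difference randomness \cite{FN}.

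For the converse we use a weighted form of the majority vote.

\begin{lem}\label{majority}
Let $(w_i)$ be a computable sequence of nonnegative rationals with $\sum w_i^2=\infty$. If $A$ is Martin-L\"of random and $\sum_{i\in A\sd G}w_i<\infty$, then $G$ computes a Martin-L\"of random set.
\end{lem}
\begin{proof}
Replacing $w_i$ by $\min(w_i,1)$, we may assume $w_i\le1$. Cut $\omega$ computably into finite intervals $J_k$ with $\sum_{i\in J_k}w_i^2\ge4^k$, and let $s_k(x)=\sum_{i\in J_k}w_i(2x(i)-1)$. Let bit $k$ of $f(x)$ be $1$, $0$ or $x(\min J_k)$ according as $s_k(x)$ is positive, negative or zero. These bits are independent, and they are fair because complementing $x$ complements $f(x)$. So $f(A)$ is Martin-L\"of random.

By the Berry-Esseen theorem \cite[XVI.5]{Feller}, the distribution function of $s_k/(\sum_{i\in J_k}w_i^2)^{1/2}$ is within $O(2^{-k})$ of the standard normal one. Hence $\lambda\{x:|s_k(x)|\le1\}=O(2^{-k})$, and so $|s_k(A)|>1$ for almost all $k$. Since $s_k(A)-s_k(G)\to0$, the sets $f(G)$ and $f(A)$ differ finitely.
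\end{proof}

\begin{thm}\label{Main}
For each Martin-L\"of random set $A$ there is a set $D$ with $\#(D\cap n)=o(\sqrt n)$ such that $D\oplus(A\setminus D)$ computes no Martin-L\"of random set. In particular, the subset $A\setminus D$ of $A$ computes no Martin-L\"of random set.
\end{thm}
\begin{proof}
Apply Theorem \ref{generic}, the Baire category theorem, and \eqref{count}.
\end{proof}

\begin{thm}\label{sharp}
Let $A$ be Martin-L\"of random. Call $G\subseteq A$ \emph{weak} if it computes no Martin-L\"of random set.
\begin{enumerate}
\item[(1)] Let $p:\omega\to\omega$ be computable. There is a weak $G\subseteq A$ such that $\#((A\setminus G)\cap n)\le p(n)$ for all $n$ if and only if $\liminf p(n)/\sqrt n>0$.
\item[(2)] Let $(w_i)$ be any computable sequence of nonnegative rationals. There is a weak $G\subseteq A$ with $\sum_{i\in A\setminus G}w_i<\infty$ if and only if $\sum w_i^2<\infty$.
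\end{enumerate}
\end{thm}
\begin{proof}
Part (2) follows from Theorem \ref{generic} and Lemma \ref{majority}.

For (1), suppose first that the lower limit is positive. The set $D$ of Theorem \ref{Main} satisfies $\#(D\cap n)\le p(n)$ for all $n$ beyond some $n_0$. Then $G=A\setminus(D\setminus n_0)$ obeys the bound for all $n$, and it is weak since it differs finitely from $A\setminus D$.

Suppose next that the lower limit is $0$. Compute $0=n_0<n_1<\cdots$ with $n_k\ge2n_{k-1}$ and $p(n_k)\le2^{-k}\sqrt{n_k}$ for $k\ge1$. Let $w_i=1/\lceil\sqrt{n_k}\,\rceil$ for $n_{k-1}\le i<n_k$. Then $\sum w_i^2=\infty$, while each $G\subseteq A$ obeying the bound has $\sum_{i\in A\setminus G}w_i\le\sum_k2^{-k}$. By Lemma \ref{majority}, no such $G$ is weak.
\end{proof}

\section{Effective Hausdorff dimension}

The effective Hausdorff dimension of $X$ equals $\liminf K(X\restrict n)/n$; see \cite{DH}. If $G\subseteq A$, then $A\restrict n$ is determined by $G\restrict n$ and $n-\#(G\cap n)$ further bits. For Martin-L\"of random $A$ this gives $K(G\restrict n)\ge\#(G\cap n)-O(1)$. So the dimension of $G$ is at least its lower density, and in the next theorem $q(n)$ cannot be replaced by $\gamma n$ for any $\gamma>0$.

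In this section we take $w_i=0$, and we also regard a string as the set of positions of its $1$s. As in \cite{FKH}, $\tau\searrow x$ is the result of overwriting the first $|\tau|$ bits of $x$ by $\tau$.

\begin{thm}\label{dim}
Let $A$ be Martin-L\"of random, and let $q:\omega\to\omega$ be computable with $q(n)=o(n)$. Then $A$ has a subset $G$, with $\#(G\cap n)\ge q(n)$ for almost all $n$, that computes no real of positive effective Hausdorff dimension.
\end{thm}
\begin{proof}
Since $A$ has density $1/2$, we can fix $n_0$ such that $\#(A\cap\ell)\ge\ell/3$ and $q(\ell)\le\ell/12$ for all $\ell\ge n_0$. Treating the cases $\ell\le4|\tau|$ and $\ell>4|\tau|$ separately, we see that for $\alpha\le1/3$ and $\ell\ge|\tau|\ge n_0$,
\begin{equation}\label{tail}
\#\tau\ge\alpha|\tau|\quad\Longrightarrow\quad\#\big((\tau\searrow A)\cap\ell\big)\ge\alpha\ell/4.
\end{equation}
We apply the Baire category theorem in the nonempty closed subspace
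$$\mc K=\{G\subseteq A:\#(G\cap\ell)\ge q(\ell)\text{ for all }\ell\ge n_0\}$$
of $2^\omega$. Fix $\Phi$, $c$ and $k\ge2$. It suffices to show that
$$\mc G=\{G\in\mc K:\Phi^G\text{ is total and }K(\Phi^G\restrict n)\ge3n/k-c\text{ for all }n\}$$
is nowhere dense in $\mc K$. Suppose it is dense in $\mc K\cap[\sigma]\ne\nil$.

Call a string $\pi$ \emph{admissible} if it extends $\sigma$, $|\pi|\ge n_0$, $\#\pi\ge|\pi|/3$, and $\#(\pi\cap\ell)\ge q(\ell)$ for $n_0\le\ell\le|\pi|$. For a length $n$ to be specified, let $L_s(x)$ be the set of $v\in\{0,1\}^n$ such that $\Phi^\pi$ outputs $v$ within $|\pi|$ steps for some admissible $\pi\subseteq x$ with $|\pi|\le s$. This set is computable from $x\restrict s$, and it increases with $s$ and with $x$. If $\pi\subseteq A$ is admissible then $\pi\searrow A\in\mc K$ by \eqref{tail}, so $\pi$ has an extension in $\mc G$. Hence
\begin{equation}\label{safe}
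K(v)\ge3n/k-c\qquad\text{for all $s$ and all }v\in L_s(A).
\end{equation}

Let $\alpha=2^{-k-2}$. Fix $N_0\ge\max(n_0,|\sigma|)$ such that $q(\ell)+|\sigma|+4\sqrt\ell\le\alpha\ell/4$ for $\ell\ge N_0$. Call $\tau$ \emph{$\gamma$-thick} if it extends $A\restrict N_0$ and $\#(\tau\cap\ell)\ge\gamma\ell$ for $N_0\le\ell\le|\tau|$. Then
\begin{equation}\label{total}
\text{if $y\in\Ball_1(A)$ and $\tau\subseteq y$ is $\alpha$-thick, then $L_s(\tau\searrow y)\ne\nil$ for some $s$.}
\end{equation}
To see this, write $y=A\sd F$ and let $G=(\tau\searrow y)\cap(\sigma\searrow A)$. This set agrees with $\sigma\searrow A\in\mc K$ below $N_0$, and it contains $(\tau\searrow A)\setminus(F\cup|\sigma|)$. So $G\in\mc K\cap[\sigma]$, by \eqref{tail} and \eqref{count}. Take $G'\in\mc G$ agreeing with $G$ on an initial segment of $\omega$ that includes $|\tau|\cup F$. Then $G'\subseteq\tau\searrow y$. Take an initial segment of $G'$ covering these positions and the use of $\Phi^{G'}\restrict n$, and continue it by sufficiently many bits of $A$. The result is admissible and witnesses \eqref{total}.

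Given $j\ge1$, put $\delta=2^{-j}$, $b=b(1,\delta)$, $\beta=\delta/b$ and $\theta=\beta^{k+1}/(8k)$. Compute in turn integers $N\ge N_0$, $n\ge j$ and $T$ with
$$\sum_{\ell>N}e^{-2\alpha^2\ell}\le\theta,\qquad b\,2^{N+1}\beta^{-2}\le2^{n/k},\qquad T\ge2^n/\theta^2.$$
Let $u_0(x)=N$. Let $u_{t+1}(x)$ be the least $s>u_t(x)$ such that $L_s(\tau\searrow x)\ne\nil$ for all $\alpha$-thick $\tau\subseteq x$ of length $u_t(x)$, and let it be $\infty$ if there is no such $s$. Let $W_s=\{x:u_T(x)\le s\}$ and $W=\bigcup_sW_s$. By \eqref{total}, $\Ball_1(A)\subseteq W$.

\medskip\noindent\emph{Claim. Let $\rho$ be a $\frac13$-thick string of length $N$, and let $Z\subseteq W_s$ be clopen with $\lambda_\rho(Z)\ge\beta$. Put $p_v=\lambda_\rho\{x\in Z:v\in L_s(x)\}$. Then $p_v\ge\frac12\beta^22^{-n/k}$ for some $v$.}
\medskip

Let $x,z_1,\ldots,z_k$ be independent, each with distribution $\lambda_\rho$, and write $u_t=u_t(x)$. Call $\ell$ a \emph{growth stage} of $y$ if $L_\ell(y)\ne L_{\ell-1}(y)$. Each $y$ has at most $2^n$ growth stages. If $u_t<\infty$, let
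$$z_i^t=(z_i\restrict u_t)\searrow x\qquad\text{and}\qquad J_t=\big\{\ell>u_t:\PP\{u_{t+1}\ge\ell\mid x\restrict u_t\}\ge\theta\big\}.$$
Otherwise let $J_t=\nil$. For each integer $\ell$,
$$\theta\sum_t\PP\{\ell\in J_t\}\le\sum_t\PP\{u_t<\ell\le u_{t+1}\}\le1.$$
Since $z_i$ is independent of $x$, the probabilities that $z_i$ has a growth stage in $J_t$ add up, over $t$, to at most $2^n/\theta$. They do not depend on $i$. Fix $t<T$ for which this probability is at most $\theta$.

Given $x\restrict u_t$, both $z_i$ and $z_i^t$ have distribution $\lambda_\rho$. So $z_i^t$ also has a growth stage in $J_t$ with probability at most $\theta$. Moreover, the probability that $u_{t+1}$ reaches the first integer above $u_t$ that is not in $J_t$ is at most $\theta$. Hence the probability that some $z_i^t$ has a growth stage in $(u_t,u_{t+1}]$ is at most $2k\theta$.

For $\ell>N$, the expected number of elements of $x\cap z_1\cap\cdots\cap z_k$ below $\ell$ is at least $2\alpha\ell$. By Hoeffding's inequality and the choice of $N$, with probability at least $1-\theta$ all initial segments of this intersection of length at least $N$ are $\alpha$-thick.

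So with probability at least $\beta^{k+1}-(2k+1)\theta\ge\beta^{k+1}/2$, the points $x,z_1,\ldots,z_k$ all lie in $Z$, the string $\tau=(x\cap z_1\cap\cdots\cap z_k)\restrict u_t$ is $\alpha$-thick, and no $z_i^t$ has a growth stage in $(u_t,u_{t+1}]$. In that event, for every $i$,
$$\nil\ne L_{u_{t+1}}(\tau\searrow x)\subseteq L_{u_{t+1}}(z_i^t)=L_{u_t}(z_i^t)=L_{u_t}(z_i)\subseteq L_s(z_i).$$
Thus the lists $L_s(z_i)$ have a common element. By independence, $\sum_vp_v^k\ge\beta^{k+1}/2$. As there are $2^n$ strings $v$, the Claim follows.

\medskip
Apply Lemma \ref{round} to $W$, and put the $\Sigma^0_1$ class that it provides into $V_j$. Whenever it enumerates a clopen set $C$, find $s$ with $C\subseteq W_s$, and do the following for each $\frac13$-thick $\rho$ of length $N$. Start with $Z=W_s\cap[\rho]$. As long as $\lambda_\rho(Z)\ge\beta$, put a string $v$ with $p_v$ maximal into $Q_j$, and remove from $Z$ all $x$ with $v\in L_s(x)$. By the Claim this stops within $2\beta^{-2}2^{n/k}$ steps. Put what remains of $Z$ into $V_j$. Altogether
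$$\lambda(V_j)\le2\cdot2^{-j}\qquad\text{and}\qquad\#Q_j\le b\,2^{N+1}\beta^{-2}2^{n/k}\le2^{2n/k}.$$
For large $j$ we have $A\notin V_j$. Since $A\restrict N$ is $\frac13$-thick, some $L_s(A)$ then contains a string $v\in Q_j$. But $K(v)\le2n/k+O(\log j)$ and $n\ge j$, which contradicts \eqref{safe} when $j$ is large.
\end{proof}

The sets $Q_j$ in the proof of Theorem \ref{generic} are only computably enumerable, so the proof does not produce a Schnorr test. We do not know whether every Martin-L\"of random set has a subset with $o(\sqrt n)$ omissions below $n$ that computes no Schnorr random set.

\end{document}
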